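# Exact Closure of Discrete Lagrangian Multiforms for ABS Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Lagrangians of the ABS quad equations are multivalued. With fixed branches, their 2-forms are closed only after adding integer terms that depend on the surface, and for H3, A2 and Q3 only modulo $4\pi^2$. We prove that every regular solution of every ABS equation, including Q4, admits one choice of branches on the whole lattice for which the action is critical on all surfaces and exactly zero on all closed surfaces. No integer terms are needed. We also prove that for H3, A2, Q3 and Q4 with generic parameters, no 2-form of trident shape with single-valued, piecewise holomorphic legs can both produce the quad equations and be exactly closed, even if the integer terms are allowed. For fixed branches we determine the group generated by the closure defects.

## 1 Introduction

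A Lagrangian multiform assigns an action to every surface in a multidimensional lattice. Solutions should be critical points of all these actions, and the action of a closed surface should vanish. Lobb and Nijhoff [10] introduced this principle for the quad equations of Adler, Bobenko and Suris (ABS) [1]. Case-independent arguments for the closure relation followed in [5, 6].

These arguments treat logarithms and dilogarithms as single-valued. Richardson and Vermeeren [12, 13] showed that closure can fail for the principal branches. They worked with the four-point *trident* 2-form and added to its action integer multiples $\Theta$ of $2\pi\mathrm i$ times the fields and $\Xi$ of $2\pi\mathrm i$ times the parameters. The resulting corner equations are equivalent to the quad equations. They proved that the extended action around a cube vanishes for H1, H2, A1, Q1 and Q2, and lies in $4\pi^2\mathbb Z$ for H3, A2 and Q3. Their integers must be chosen anew for each surface. They left open the case of Q4, and asked whether H3, A2 and Q3 have exactly closed multiforms.

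We prove two theorems.

- **Exact closure (Theorem 3.4).** For every ABS equation and every regular solution on $\mathbb Z^N$, a branch can be assigned to each edge and diagonal so that all three-leg equations and closure relations hold exactly. This gives a variational principle without surface-dependent data.
- **An obstruction (Theorem 3.9).** For H3, A2, Q3 and Q4 with generic parameters, no alternative single-valued leg functions give a trident 2-form that produces the quad equations and is exactly closed in the sense of [12]. Within this class, the question of [12] has a negative answer.

For fixed branches it follows that the extended action lies in $2\pi\mathrm i\,\Omega$, where $\Omega$ is the period group of the equation. This recovers the closure theorem of [12] and proves the statement anticipated there for Q4. For generic parameters, no smaller group will do.

Branch terms appeared earlier in [4], in a real setting, and in work on the star–triangle relation [9] (see [3] for its connection with the ABS list). Recently Gahramanov, Kılıç and Yumuşak [7] proved an identity that gives the classical star–triangle relation of Q4 up to a quadratic polynomial. They showed that it becomes exact when the Lagrangian is replaced by Bloch's single-valued, non-holomorphic elliptic dilogarithm. The Q4 case of our Corollary 3.5 is close in content to their identity. Our two theorems concern different questions: the compatibility of holomorphic branches across a lattice, and the non-existence of single-valued ones.

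Three ideas below are borrowed. The vanishing gradient argument is from [5]. Deforming a solution, with fields and parameters scaled by $t$ and $t^2$, is from [12]. Selecting branches by analytic continuation is modelled on the lifted five-term relation of Neumann [11]; see also [8].

Section 2 describes the Lagrangians and their branches. Sections 3.1–3.3 establish exact closure, and Section 3.4 proves the obstruction. Section 4 states what remains open. The equations are tabulated in Appendix A.

## 2 Quad equations

### 2.1 Leg Lagrangians and their branches

Subscripts on fields denote shifts: $u_i=u(\mathbf n+\mathbf e_i)$ and $\Delta_iu=u_i-u$. Each ABS equation $Q(u,u_i,u_j,u_{ij})=0$ is multi-affine, has the symmetries of the square and is three-dimensionally consistent. We write $u=f(U)$ and use parameters $A_i$ in which the coefficients of $Q$ are entire. We put $A_{ij}=A_i-A_j$.

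Let $\Omega$ be the group of periods of $f$. According as $\Omega$ is $0$, $2\pi\mathrm i\mathbb Z$ or a lattice, set
$$s(z)=z,\qquad s(z)=2\sinh(z/2),\qquad s(z)=\sigma(z),$$
where $\sigma$ is the Weierstrass function. Then $s(z)=z+O(z^3)$ is odd, and its zeros are simple and form the set $\Omega$. For $\omega\in\Omega$,
$$s(z+\omega)=e^{\eta(z+\omega/2)+\lambda}s(z),\qquad \lambda\in\pi\mathrm i\mathbb Z, \tag{2.1}$$
where $\eta$ depends additively on $\omega$. For $\Omega=2\pi\mathrm i\mathbb Z$ we have $\eta=0$ and $\lambda=\omega/2$. Define the multivalued functions
$$F(z)=\int_0^z\log s(\xi)\,d\xi,\qquad P(z,a)=F(z+a)-F(z-a).$$
In the *additive cases* H1, A1$_{\delta=0}$ and Q1$_{\delta=0}$ we put $P(z,a)=2a\log z$ instead.

The short and long leg Lagrangians $L(X,Y,a)$ and $\Lambda(X,Y,a)$ are listed in Appendix A. The function $\Lambda$ is always $P(X-Y,a)$ or $P(X-Y,a)+P(X+Y,a)$, and $L=\Lambda$ for type Q. A *branch* means a holomorphic germ in all the variables, including $a$.

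**Lemma 2.1.**

(a) *Two branches of $L$, or of $\Lambda$, differ by $2\pi\mathrm i(lX+mY+ra+\omega)$ with $l,m,r\in\mathbb Z$ and $\omega\in\Omega$.*

(b) *Adding an integer multiple of $4\pi\mathrm i a$ to a branch of $P(z,a)$ gives a branch. Outside the additive cases, the same holds for $2\pi\mathrm i(z\pm a)$ and for elements of $2\pi\mathrm i\,\Omega$.*

(c) *$P(z,a)+2\pi\mathrm i a$ is a branch of $P(-z,a)$.*

(d) *$P(z,a)+a\bigl(\eta(2z+\omega)+2\lambda\bigr)$ is a branch of $P(z+\omega,a)$.*

*Proof.* The additive cases are immediate. Otherwise, $F(z)-(z-\omega)\log(z-\omega)$ is holomorphic near $\omega\in\Omega$. A loop around $\omega$ therefore adds $2\pi\mathrm i(z-\omega)$ to $F$, which gives (a) and (b). Part (c) holds because $-F(z)-\pi\mathrm i z$ is a branch of $F(-z)$. For (d), integrate the logarithm of (2.1). The constant of integration cancels in $P$. ∎

### 2.2 Regular solutions

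The *legs* of the lattice are the edges $(U,U_i)$, carrying $L(U,U_i,A_i)$, and the diagonals $(U,U_{ij})$ and $(U_i,U_j)$ for $i<j$, carrying $\Lambda(\cdot,\cdot,A_{ij})$.

The parameters are *admissible* if $2A_{ij}\notin\Omega$ for $i\ne j$ and, for types Q and A, also $2A_i\notin\Omega$. A field $U$ with admissible parameters is *regular* if $f'(U)\neq0,\infty$ at every site and no leg is at a branch point of its Lagrangian.

Following [5], we attach to each square the sum
$$\begin{aligned}W={}&L(U,U_i,A_i)+L(U_j,U_{ij},A_i)-L(U,U_j,A_j)-L(U_i,U_{ij},A_j)\\&-\Lambda(U,U_{ij},A_{ij})-\Lambda(U_i,U_j,A_{ij}).\end{aligned}$$
Its derivative $\mathcal Q^{(v)}=\partial W/\partial U_v$ at a vertex $v$ is the three-leg expression based at $v$. We recall the following facts, with $x=f(X)$ and $y=f(Y)$.

**Proposition 2.2** ([1, 2, 5, 12]).

(i) *Near a regular configuration on a square, $Q$ is a nowhere vanishing holomorphic multiple of $\exp\mathcal Q^{(v)}-1$, for each $v$. In the additive cases it is such a multiple of $\mathcal Q^{(v)}$.*

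(ii) *The derivatives $\partial_X\partial_YL$ and $\partial_X\partial_Y\Lambda$ are single-valued, and non-zero on regular legs. The functions $\exp\partial_XL$ and $\Phi(X,y,a)=\exp\partial_X\Lambda$ are Möbius functions of $y$, and $\Phi$ has its zero at $f(X+a)$ and its pole at $f(X-a)$. In the additive cases, $\partial_XL$ and $\partial_X\Lambda$ are themselves the Möbius functions.*

(iii) *The functions $\exp\partial_aL$ and $\exp\partial_a\Lambda$ are symmetric rational functions of $x,y$ with coefficients meromorphic in $a$, multiplied for Q4 by $\sigma(X)^4\sigma(Y)^4$. They vanish exactly at the branch points.*

Formulas for (ii) and (iii) are given in Appendix A.

**Example: Q4, part 1.** Here $f=\wp$, and we normalise $Q$ by
$$G(A_i,A_j)-G(-A_i,-A_j)=\sigma(2U)\bigl(\sigma(U)\sigma(U_i)\sigma(U_j)\sigma(U_{ij})\bigr)^2\,Q,$$
where
$$G(A_i,A_j)=\prod_\pm\sigma(U\pm U_i+A_i)\,\sigma(U\pm U_j-A_j)\,\sigma(U\pm U_{ij}-A_{ij}).$$
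The left side, divided by $\sigma(U)^6$, is odd and elliptic in $U$, so it vanishes at the half-periods. Hence $Q$ is even and elliptic in each field, with at most a double pole, at the origin. It is therefore multi-affine in $u,u_i,u_j,u_{ij}$. By [2, Proposition 1], it is the Q4 polynomial up to a factor depending on the parameters.

By (i) and (ii), the coefficient of each field in $Q$ is non-zero at a regular solution. Now fix admissible parameters on an elementary cube. Call four of its fields a *frame* if they arise from $(U,U_i,U_j,U_k)$ by repeatedly exchanging one of three fields of a face for the fourth. By (i) and (ii), each exchange is birational in the variables $u$.

Every vertex forms a frame with its three neighbours, and $(U,U_i,U_{ij},U_{ijk})$ is a frame. Thus any three fields lie in a frame. Each regularity condition involves at most two fields, so it holds generically. Consequently, **in every frame the regular solutions $u$ on the cube are parametrised by the complement of a proper algebraic subset of $\mathbb C^4$.**

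## 3 Lagrangian multiforms

### 3.1 Trident and triangle 2-forms

For $i<j$, the trident and triangle 2-forms are
$$\begin{aligned}\mathcal L_\pitchfork^{ij}&=L(U,U_i,A_i)-L(U,U_j,A_j)-\Lambda(U,U_{ij},A_{ij}),\\ \mathcal L_\triangle^{ij}&=L(U,U_i,A_i)-L(U,U_j,A_j)-\Lambda(U_i,U_j,A_{ij}).\end{aligned}$$
They change sign with the orientation of the square. The action around a cube with $i<j<k$ is $S=\Delta_k\mathcal L^{ij}-\Delta_j\mathcal L^{ik}+\Delta_i\mathcal L^{jk}$. With the convention $\Lambda(X,Y,-a)=-\Lambda(X,Y,a)$, the trident action has the twelve terms
$$S_\pitchfork=L(U_i,U_{ij},A_j)-L(U_j,U_{ij},A_i)+\Lambda(U,U_{ij},A_{ij})-\Lambda(U_k,U_{ijk},A_{ij})+\text{cyclic}. \tag{3.1}$$

A *choice of branches* assigns one branch to each leg. Three properties of $S=S_\pitchfork$ and $S=S_\triangle$ can be read off from the definitions, for any such choice.

- **(S1)** Each $\partial S/\partial U_v$ is a signed sum of three-leg expressions based at $v$. For $S_\pitchfork$, the six vertices other than $U$ and $U_{ijk}$ give one three-leg expression for each face [12, Theorems 3.1 and 3.2].
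- **(S2)** In both $S$ and $W$, the signed parameters of the legs at each vertex sum to zero.
- **(S3)** The point inversion $U\leftrightarrow U_{ijk}$, $U_i\leftrightarrow U_{jk}$, etc., maps each leg of $S$ to a leg with the same parameter and the opposite sign.

**Definition 3.1.** A choice of branches is *coherent* if $\mathcal Q^{(v)}=0$ at all four vertices of every square and, on every cube,
$$S=0,\qquad \frac{\partial S}{\partial A_i}=\frac{\partial S}{\partial A_j}=\frac{\partial S}{\partial A_k}=0$$
for both $S=S_\pitchfork$ and $S=S_\triangle$.

### 3.2 Closure relations

**Example: H1.** The counterexample in [12, Section 3.4] has $(A_i,A_j,A_k)=(1,2,3)$, $u=0$ and $u_{jk}=-1$. In our normalisation, principal branches give $S_\pitchfork=-4\pi\mathrm i$, with parameter derivatives $(0,4\pi\mathrm i,-4\pi\mathrm i)$. Take instead $\log(u-u_{jk})=-2\pi\mathrm i$. This adds $-4\pi\mathrm i(A_j-A_k)$ to the action, and all four quantities vanish.

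In a lattice each leg belongs to several cubes, so we must show that such corrections can be made simultaneously. We begin with a weak form of the spectrality property [12, Lemma 3.3] that includes Q4.

**Lemma 3.2.** *On a regular solution, $\partial S/\partial A_m\in\pi\mathrm i\mathbb Z$ for every choice of branches.*

*Proof.* The nearby solutions form a manifold with coordinates $U,U_i,U_j,U_k,A_i,A_j,A_k$. On it, (S1) and Proposition 2.2(i) give $\partial S/\partial U_v=-2\pi\mathrm i\Theta_v$ with constant integers $\Theta_v$. The restriction of $S+2\pi\mathrm i\sum\Theta_vU_v$ therefore has differential $\sum_m(\partial S/\partial A_m)\,dA_m$. So this restriction depends only on the parameters, and the same is true of its derivatives $\partial S/\partial A_m$.

Now fix the parameters. By Proposition 2.2(iii), $r=\exp(\partial S/\partial A_m)$ is a rational function of the variables $u$, since the factors $\sigma(U_v)^4$ cancel by (S2). It is locally constant on the connected set of regular solutions, hence constant. The point inversion preserves that set and, by (S3), replaces $r$ by $1/r$. Thus $r=\pm1$. ∎

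**Lemma 3.3.** *Suppose a regular solution $V$ has a coherent choice of branches.*

(a) *For types Q and H, so does every $U$ with $f(U)=f(V)$.*

(b) *If the equation is Q1 or Q3$_{\delta=0}$, so does the solution $U(\mathbf n)=(-1)^{n_1+\dots+n_N}V(\mathbf n)$ of A1 or A2, respectively. All regular solutions of A1 and A2 arise in this way.*

*Proof.* (a) At each site $U=\pm V+\omega$ with $\omega\in\Omega$, where the minus sign occurs only for even $f$.

Except for H3$_{\delta=0}$, Lemma 2.1 provides one affine function $\kappa$ per site such that
$$L(V,V',a)+a\bigl(\kappa(V)+\kappa'(V')\bigr)$$
is a branch of $L(U,U',a)$, and likewise for $\Lambda$. Here primes refer to the second site of the leg. For Q3$_{\delta=0}$ and H3$_{\delta=1}$, take $\kappa=-\omega$. For Q2, Q3$_{\delta=1}$ and Q4, first change the signs, with $\kappa=0$, and then shift, with $\kappa(V)=2\eta(2V+\omega)$. By (S2), the added terms cancel identically in $W$ and $S$.

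For H3$_{\delta=0}$ we have $L=-XY$. Put $\mu=\Delta_i\Delta_j\omega$ and $a=A_{ij}$, and choose
$$\begin{aligned}\Lambda(U,U_{ij},a)&=\Lambda(V,V_{ij},a)-(\omega_i-\omega_j)(V-V_{ij})+\mu a-\omega(\omega_i-\omega_j),\\ \Lambda(U_i,U_j,a)&=\Lambda(V_i,V_j,a)-(\omega-\omega_{ij})(V_i-V_j)+\mu a-\omega(\omega_i-\omega_j).\end{aligned}$$
The first expression is obtained from the branch $\Lambda(V,V_{ij},a)+(\omega+\omega_{ij})a$ by adding $-\omega_i(z+a)+\omega_j(z-a)$, with $z=U-U_{ij}$, and an element of $2\pi\mathrm i\,\Omega$. So it is a branch, by Lemma 2.1(b). The second is checked in the same way.

Substitution shows that the four $\mathcal Q^{(v)}$ are unchanged and that $\mathcal L^{ij}$ changes by $\Delta_j\beta^i-\Delta_i\beta^j$, where
$$\beta^i=\omega V_i-A_i\Delta_i\omega\quad\text{(trident)},\qquad \beta^i=\omega_iV-A_i\Delta_i\omega\quad\text{(triangle)}.$$
This exact form contributes nothing to $S$.

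(b) The substitution turns each leg $P(z,a)$ of $V$ into $P(\pm z,a)$, the sign being the parity of the first vertex of the leg. Where the sign is negative, choose $P(z,a)-2\pi\mathrm i a$ on the diagonals $(U_i,U_j)$ and $P(z,a)+2\pi\mathrm i a$ on all other legs. Each $\mathcal Q^{(v)}$ changes at most by a sign, so regular solutions correspond. The form $\mathcal L_\pitchfork^{ij}$ is unchanged. The form $\mathcal L_\triangle^{ij}$ changes by $2\pi\mathrm iA_{ij}$ on every square, which cancels in $S$. ∎

**Theorem 3.4.** *Let $B\subset\mathbb Z^N$ be a product of finite or infinite intervals. For each ABS equation, every regular solution $U\colon B\to\mathbb C$ has a coherent choice of branches.*

*Proof.* By Lemma 3.3 we may assume type Q or H, and it suffices to treat one field $V$ with $f(V)=f(U)$. Assume $\mathbf 0\in B$. We shall join the given solution to a limit in which parallel legs have equal Lagrangians.

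*Step 1: initial branches.* Fix $c$ with $2c\notin\Omega$. Choose non-zero numbers $p_i$ with
$$p_i^2=A_i\quad\text{(type Q)},\qquad \gamma p_i^2=b-2A_i\quad\text{(type H)},$$
where $\gamma=\partial_X\partial_YL(c,c,0)\neq0$ and $b$ differs from all $2A_i$. Then $p_i\pm p_j\ne0$ for $i\neq j$.

Consider fields $V=c+tw$ with parameters $t^2A_i$, where $w(\mathbf n)$ is close to $\mathbf n\cdot\mathbf p$. On any given square they are regular for small $t\neq0$. On each leg, $(Y-X)/t$ is close to a non-zero number $q\in\{p_i,\ p_i+p_j,\ p_j-p_i\}$ that depends only on the direction of the leg. Fix a value of $\log(-q)$ for each $q$, and take the branch
$$P(X-Y,a)=\int_{-a}^a\log s(X-Y+\xi)\,d\xi \tag{3.2}$$
with integrand close to $\log t+\log(-q)$. In the additive cases use the same determination of $\log(X-Y)$.

The remaining terms are $P(X+Y,a)$ and the short legs of type H. For each of them, use one fixed germ at $(X,Y,a)=(c,c,0)$ on all legs. For $P(X+Y,a)$, choose this germ to vanish at $a=0$.

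With these branches, $t^{-1}\mathcal Q^{(v)}$ is holomorphic in $(t,w)$ at $t=0$. At the first vertex of the square, its value for $t=0$ is
$$\frac{2A_i}{w-w_i}-\frac{2A_j}{w-w_j}-\frac{2A_{ij}}{w-w_{ij}}\quad\text{(type Q)},\qquad \gamma(w_i-w_j)-\frac{2A_{ij}}{w-w_{ij}}\quad\text{(type H)}. \tag{3.3}$$
Both expressions vanish at $w=\mathbf n\cdot\mathbf p$ and have non-zero derivative with respect to $w_{ij}$. The corresponding statements hold at the other vertices, because reflecting the square only changes the signs of $p_i$ and $p_j$.

*Step 2: a deformation.* On the coordinate axes put
$$V(\mathbf n;t)=c+t\,\mathbf n\cdot\mathbf p+t^2\bigl(U(\mathbf n)-c-\mathbf n\cdot\mathbf p\bigr),\qquad u(\mathbf n;t)=f(V(\mathbf n;t)).$$
Define $u(\mathbf n;t)$ elsewhere by induction on $\sum|n_i|$: solve $Q=0$, with parameters $t^2A_i$, on a square whose farthest vertex from the origin is $\mathbf n$. The denominator is non-zero at $t=1$, because $U$ is regular. Hence $u(\mathbf n;t)$ is meromorphic on $\mathbb C$, and $u(\mathbf n;1)=f(U(\mathbf n))$. By three-dimensional consistency the choice of square is irrelevant, so all quad equations hold.

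Apply the implicit function theorem to $t^{-1}\mathcal Q^{(v)}=0$ in the same inductive order, with $v$ the vertex nearest the origin. By (3.3), this gives holomorphic germs $w(\mathbf n;t)$ at $t=0$ with $w(\mathbf n;0)=\mathbf n\cdot\mathbf p$. By Proposition 2.2(i) and uniqueness of the solution of $Q=0$, the germs $V(\mathbf n;t)=c+tw(\mathbf n;t)$ satisfy $f(V(\mathbf n;t))=u(\mathbf n;t)$.

*Step 3: a path.* On the set where $f'\neq0,\infty$, the map $f$ is a covering of the complement of a finite set $E\subset\mathbb C$. The solution $u(\cdot\,;t)$ is regular unless the parameters are inadmissible, some $u(\mathbf n;t)$ lies in $E\cup\{\infty\}$, or one of the rational functions in Proposition 2.2(iii) vanishes.

Each of these countably many events is a zero or pole of a meromorphic function of $t$, and none occurs at $t=1$. So only countably many $t$ are exceptional. There are uncountably many circular arcs from $0$ to $1$, with pairwise disjoint interiors. Choose one whose interior contains no exceptional point.

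*Step 4: continuation.* Fix a continuous $\log t$ on this arc. Continue each $V(\mathbf n;t)$ along the arc as a lift of $u(\mathbf n;t)$, and continue the initial branch of each leg analytically.

Fix a square or a cube. It has finitely many legs, so no uniformity in $\mathbf n$ is needed. By Proposition 2.2(i) and Lemma 3.2, the quantities $\mathcal Q^{(v)}$ and $\partial S/\partial A_m$ take values in $\pi\mathrm i\mathbb Z$ along the arc. They are continuous, hence constant.

As $t\to0$, Step 1 gives $\mathcal Q^{(v)}\to0$. The terms (3.2), and their additive counterparts, satisfy
$$P=O\bigl(|t|^2|\log t|\bigr),\qquad \partial_aP=2\log t+2\log(-q)+O(t).$$
The other terms and their derivatives converge to values of the fixed germs at $(c,c,0)$. Since $S$ is a sum of differences between corresponding legs of opposite faces, both $S$ and $\partial S/\partial A_m$ tend to zero.

Thus $\mathcal Q^{(v)}$ and $\partial S/\partial A_m$ vanish on the whole arc. By (S1), all partial derivatives of $S$ vanish there, so $dS/dt=0$ and therefore $S=0$. At $t=1$ we have a coherent choice for $V(\cdot\,;1)$. ∎

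The extended action of [12] is
$$S^{\Theta,\Xi}=S+2\pi\mathrm i\sum_v\Theta_vU_v+2\pi\mathrm i\sum_m\Xi_mA_m .$$

**Corollary 3.5.** *For any branches on a regular solution on a cube, there are unique integers $\Theta_v,\Xi_m$ for which $S^{\Theta,\Xi}$ is critical in the fields and parameters. For these integers, $S^{\Theta,\Xi}\in2\pi\mathrm i\,\Omega$.*

*Proof.* The action of a coherent choice vanishes together with its gradient. By Lemma 2.1(a), $S$ differs from it by $2\pi\mathrm i\bigl(\sum l_vU_v+\sum r_mA_m+\omega\bigr)$. Hence $\Theta_v=-l_v$, $\Xi_m=-r_m$ and $S^{\Theta,\Xi}=2\pi\mathrm i\omega$. ∎

For $\Omega=0$ and $\Omega=2\pi\mathrm i\mathbb Z$, this is [12, Theorem 3.5] for regular solutions.

**Example: Q4, part 2.** If $\omega_1,\omega_2$ are basic half-periods of $\wp$, then $S^{\Theta,\Xi}\in4\pi\mathrm i(\omega_1\mathbb Z+\omega_2\mathbb Z)$ for arbitrary branches. For coherent branches, $\Theta$, $\Xi$ and $S$ all vanish.

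### 3.3 Arbitrary surfaces

A *surface* $\Gamma$ is a finite sum of oriented squares. Its action is $S_\Gamma=\sum_\Gamma\mathcal L_\pitchfork$, and a vertex is *interior* if it lies on no boundary edge.

**Proposition 3.6.** *Let $N\ge3$. A regular field $U\colon\mathbb Z^N\to\mathbb C$ solves the quad equations if and only if there is a choice of branches such that, for every surface $\Gamma$, the action $S_\Gamma$ is critical at all interior vertices and vanishes when $\Gamma$ is closed.*

*Proof.* If such a choice exists, take $\Gamma$ to be the boundary of a cube. Then (S1) and Proposition 2.2(i) give the quad equations on its faces.

Conversely, take a coherent choice and put $\theta^i=\partial_YL(U,U_i,A_i)\,dU_i$. The three-leg equations at $U$ and $U_{ij}$ show that the differential of $\mathcal L_\pitchfork^{ij}$ in the fields is $\Delta_i\theta^j-\Delta_j\theta^i$. So $dS_\Gamma$ is a sum over boundary edges. A closed surface is a sum of boundaries of cubes, so its action is zero. ∎

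In [12, Definition 3.7] the auxiliary integers are chosen after the surface. Here the branches are chosen before it. On each leg, the principal and coherent branches differ by data $(l,m,r,\omega)$ as in Lemma 2.1(a). The integers $\Theta,\Xi$ and the closure defect of a surface are signed sums of these data over its legs. This explains why neighbouring cubes can need different values of $\Theta$ at a common vertex, as observed in [12, Section 3.5].

### 3.4 Single-valued legs: closure cannot be exact

A coherent choice depends on the solution. We now ask whether each leg could instead be a fixed function of its two fields, with other cuts or a different formula.

In this subsection the equation is H3, A2, Q3 or Q4, and admissible parameters $A_i,A_j,A_k$ are fixed. Let $\Sigma\subset\mathbb C^8$ be the manifold of regular solutions on the cube, and let $\Sigma_Y$ be its subset $\{U_{ij}=Y\}$. Write (3.1) as $S_\pitchfork=\sum_\ell L_\ell$, with the signs included in the twelve terms $L_\ell$. The neighbours of $U_{ij}$ along these legs are denoted
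$$X_1=U,\qquad X_2=U_i,\qquad X_3=U_j.$$

**Lemma 3.7.** *Let $O\subset\Sigma_Y$ be open. For $m=1,2,3$, let $\chi_m$ be a locally constant map from a dense open subset of $X_m(O)$ to a fixed abelian group. If $\sum_m\chi_m(X_m)$ is constant on a dense subset of $O$, then each $\chi_m$ takes only one value on each connected component of $X_m(O)$.*

*Proof.* Fix $X\in X_1(O)$. Since any three fields lie in a frame, $X_2$ and $X_3$ are open maps on the fibre $\{X_1=X\}$ of $O$. This fibre therefore contains a point where $\chi_2$ and $\chi_3$ are both defined, and they are constant near that point in $O$. So $\chi_1$ takes one value on a dense subset of a neighbourhood of $X$, and hence on all of its domain there. Thus $\chi_1$ extends to a locally constant map on $X_1(O)$. The same argument applies to $\chi_2$ and $\chi_3$. ∎

**Lemma 3.8.** *Consider a non-empty fibre $\{U=X,\ U_{ij}=Y\}$ of $\Sigma$ and a leg of (3.1) containing neither $U$ nor $U_{ij}$. The two fields of this leg are local coordinates on a dense open subset of the fibre.*

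*Proof.* The legs $(U_i,U_{ki})$, $(U_k,U_{ki})$ and $(U_i,U_{ijk})$ each form a frame with $U,U_{ij}$. So do their images under $i\leftrightarrow j$. Only $(U_k,U_{ijk})$ remains.

On the fibre, $u_j=T(u_i)$ for a fixed Möbius map $T$, and $u_{ijk}$ is a rational function of $(u_i,u_k)$. We must show that it depends on $u_i$. Otherwise it is a non-constant function of $u_k$ alone. The corner equation at $Z=U_{ijk}$ reads
$$\Phi(Z,u_k,A_{ij})\,\Phi(Z,u_i,A_{jk})\,\Phi(Z,T(u_i),A_{ki})=1 .$$
For all $Z$ in an open set, the product of the last two factors is then independent of $u_i$. Matching zeros with poles gives
$$T\bigl(f(Z\pm A_{jk})\bigr)=f(Z\mp A_{ki}).$$
Hence $f(z+A_{ij})=T(f(z))=f(z-A_{ij})$ for all $z$. This means $2A_{ij}\in\Omega$, contrary to admissibility. ∎

**Theorem 3.9.** *For each leg $\ell$ of (3.1), let $M_\ell$ be a holomorphic function on a dense open set $D_\ell\subset\mathbb C^2$, and put $S'=\sum_\ell M_\ell$. Let $K\subset\mathbb C$ be a subgroup. Suppose that at every point of $\Sigma$ where $S'$ is defined, there are integers $\Theta_v$ such that $S'+2\pi\mathrm i\sum\Theta_vU_v$ is critical and has its value in $K$. Then there is an integer $\rho$ such that*
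$$\partial_X\partial_YM_\ell=\rho\,\partial_X\partial_YL_\ell\ \text{ for all }\ell,\qquad 2\pi\mathrm i\rho A_{ij}\in K,\qquad 2\pi\mathrm i\rho\,\Omega\subset K .$$

The sets $D_\ell$ need not be connected, and nothing is assumed about the shape of their complements.

*Proof.* Let $\Sigma'\subset\Sigma$ be the dense open set where $S'$ is defined.

*Step 1: mixed derivatives.* Both $\partial S'/\partial U_v$ and $\partial S_\pitchfork/\partial U_v$ are locally constant on $\Sigma'$. They depend only on $U_v$ and its three neighbours along legs. These four fields sweep out a hypersurface in $\mathbb C^4$, since any three lie in a frame. The differentials of the two functions are therefore proportional.

It follows that the ratios $\rho_\ell=\partial_X\partial_YM_\ell/\partial_X\partial_YL_\ell$ agree for the three legs at each vertex. The graph of legs is connected, so all twelve agree on $\Sigma'$. The legs $(U,U_{ij})$ and $(U_i,U_{ki})$ together form a frame, which takes a dense set of values in $\mathbb C^4$. Hence the common ratio is a constant $\rho\in\mathbb C$.

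Near a point of $\Sigma'$, the function $S'-\rho S_\pitchfork$ on $\mathbb C^8$ is thus a sum of functions of one field each. By the corner equations, their derivatives are constant. So
$$S'-\rho S_\pitchfork\ \text{ is affine near every point of }\Sigma'. \tag{3.4}$$

*Step 2: $\rho$ is an integer.* Call a number *generic* if, on fixing either variable at that value, the slices of all $D_\ell$ are dense in $\mathbb C$. By Baire's theorem, the generic numbers contain a dense $G_\delta$ set.

Label the legs $(X_m,U_{ij})$ by $m=1,2,3$, so that $L_1=\Lambda(\cdot,\cdot,A_{ij})$. Call a point of $\Sigma$ *clear* if the other nine legs lie in their sets $D_\ell$. For generic $X$ and arbitrary $Y$, clear points are dense in the fibre $\{U=X,\ U_{ij}=Y\}$. Indeed, genericity handles the two other legs at $U$, and Lemma 3.8 handles the remaining seven. In particular, clear points are dense in every $\Sigma_Y$. Note also that, if $\Sigma_Y$ is non-empty, then $X_1(\Sigma_Y)$ is the complement of a discrete set.

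Fix a generic $Y$ with $\Sigma_Y\neq\emptyset$ and $2(Y-A_{ij})\notin\Omega$. Near any point of $\Sigma_Y$, the functions $\chi_m=\partial_Y(M_m-\rho L_m)(\cdot,Y)$ satisfy the hypotheses of Lemma 3.7 in the group $\mathbb C/2\pi\mathrm i\mathbb Z$. So $\chi_1$ is constant modulo $2\pi\mathrm i$ near every point of $X_1(\Sigma_Y)$. Let $X_1$ run around a small circle about $Y-A_{ij}$. Then $\partial_YM_1$ returns to its value, while $\partial_YL_1$ changes by $-2\pi\mathrm i$. Hence $\rho\in\mathbb Z$.

*Step 3: the jumps in $Y$ do not depend on $X$.* Write $\widehat M=M-X\partial_XM-Y\partial_YM$. For local branches of $L_\ell$, put
$$R_\ell=\widehat M_\ell-\rho\widehat L_\ell,\qquad R=\sum_\ell R_\ell .$$
A change of branch adds a constant to $R_\ell$. By Step 1, $R_\ell$ is locally a sum of functions of one variable. By (3.4), the gradient of $R$ vanishes on $\Sigma'$.

Moreover, $\sum\widehat M_\ell\in K$ on $\Sigma'$ by hypothesis, and $\sum\widehat L_\ell$ is locally constant on $\Sigma$ by the corner equations. So every point of $\Sigma$ has a neighbourhood in which $R|_{\Sigma'}$ is constant modulo $K$.

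Fix any $Y_0$ and a clear point of $\Sigma_{Y_0}$. Near this point, the nine terms of $R$ not involving $U_{ij}$ add up to $\sum_ve_v(U_v)$ with holomorphic functions $e_v$. As the gradient of $R$ vanishes, only the functions $e_1,e_2,e_3$ belonging to $X_1,X_2,X_3$ can be non-constant. For the same reason, $R_m(X,Y)+e_m(X)$ is locally independent of $X$ on $D_m$.

For each generic $Y$ near $Y_0$, apply Lemma 3.7 to these three functions, in the group $\mathbb C/K$. We obtain
$$R_m(X,Y)\equiv g_m(Y)-e_m(X)\pmod K \tag{3.5}$$
for all $(X,Y)\in D_m$ in a fixed bidisc with $Y$ generic. Here $g_1+g_2+g_3$ is constant modulo $K$.

Let $\mathcal G$ be the group of germs at $Y_0$ of maps from the generic numbers to $\mathbb C/K$, modulo constants. Any two generic slices of $D_m$ meet in a dense set, so (3.5) determines the class of $g_m$ in $\mathcal G$. This class depends only on the value of $X_m$ at the clear point, and is a locally constant function of that value. The three classes sum to zero at every clear point. By Lemma 3.7, now with $O=\Sigma_{Y_0}$ and the group $\mathcal G$, the class of $g_1$ is the same at all clear points.

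Consequently, let $X$ and $X'$ be generic, and let $Y_0$ be such that the fibres over $(X,Y_0)$ and $(X',Y_0)$ are non-empty. Both fibres contain clear points, so
$$R_1(X,Y)-R_1(X',Y)\ \text{ is constant modulo }K\text{ near }Y_0. \tag{3.6}$$
Here $Y$ ranges over the generic numbers for which both terms are defined. This set is dense and does not depend on $Y_0$.

*Step 4: monodromy.* Let $\omega\in\Omega$. Choose generic $X,X'\in X_1(\Sigma)$ such that, among the terms of $L_1(X,Y)$ and $L_1(X',Y)$, only $F(X-Y+A_{ij})$ is branched at $Y_*=X+A_{ij}-\omega$. This excludes only countably many values of $X$, and then of $X'$.

Statement (3.6) holds for all $Y_0$ outside a discrete set, so it holds on a small circle about $Y_*$. After one turn around this circle, $\widehat M_1(X,Y)-\widehat M_1(X',Y)$ returns to its value. The function $L_1(X,Y)$ gains $2\pi\mathrm i(X-Y+A_{ij}-\omega)$, so $\widehat L_1(X,Y)-\widehat L_1(X',Y)$ gains $2\pi\mathrm i(A_{ij}-\omega)$.

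Covering the circle by finitely many discs on which (3.6) holds, we find $2\pi\mathrm i\rho(A_{ij}-\omega)\in K$. Taking $\omega=0$ and subtracting proves the theorem. ∎

**Corollary 3.10.** *Put $\Pi=\mathbb ZA_i+\mathbb ZA_j+\mathbb ZA_k$ and assume $\Pi\cap\Omega=\{0\}$.*

(a) *Let $\mathcal L'=L'(U,U_i,A_i)-L'(U,U_j,A_j)-\Lambda'(U,U_{ij},A_i,A_j)$, where each leg is holomorphic in its fields on a dense open set. Suppose that, on every regular solution where it is defined, some integers $\Theta,\Xi$ make its extended action around the cube critical and equal to zero. Then its corner equations hold identically near each such solution. In particular, they do not imply the quad equations.*

(b) *For any single-valued determination of $L$ and $\Lambda$ that is holomorphic on dense open sets, the values of $S_\pitchfork^{\Theta,\Xi}$ in Corollary 3.5 generate $2\pi\mathrm i\,\Omega$.*

*Proof.* For (a), take $K=2\pi\mathrm i\Pi$ in Theorem 3.9. Then $\rho\,\Omega\subset\Pi\cap\Omega$, so $\rho=0$. By (3.4), the action is affine near each of these solutions.

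For (b), let $K_0\subset2\pi\mathrm i\,\Omega$ be the group generated by the values, and take $K=K_0+2\pi\mathrm i\Pi$. Here $\rho=1$, so $2\pi\mathrm i\,\Omega\subset K_0+2\pi\mathrm i\Pi$. Since $\Pi\cap\Omega=\{0\}$, this forces $K_0=2\pi\mathrm i\,\Omega$. ∎

Thus the non-zero multiples of $4\pi^2$ found numerically in [12] occur wherever the cuts are placed. For Q4, both periods are needed.

## 4 Conclusion

Every ABS equation has an exactly closed Lagrangian multiform, provided the branches are regarded as data on the legs of the lattice. One choice of these data serves all surfaces. For H3, A2, Q3 and Q4 with generic parameters, the choice cannot be made by a fixed piecewise holomorphic rule on each leg, and changing the leg functions does not help.

Our results concern regular solutions, and we have not studied how coherent choices behave near singular ones. The obstruction is proved only for 2-forms of trident shape. Some restriction is needed, since any 2-form that vanishes to second order on solutions is trivially critical and closed. We do not know whether the obstruction persists when the branch may depend on all four fields of a square.

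## A The ABS list

We abbreviate $P_\pm=P(X\pm Y,a)$. The polynomials $Q$ and the parameter transformations are those of [12, Appendix A], and Q4 is given in Section 2.2. Apart from Q4, the Lagrangians agree with the non-symmetrised ones of [12], up to the choice of branch and terms that cancel in the action around a cube.

| Equation | $\Omega$ | $f(X)$ | $L(X,Y,a)$ | $\Lambda(X,Y,a)$ |
|---|---|---|---|---|
| H1 | $0$ | $X$ | $2XY$ | $P_-$ |
| H2 | $0$ | $X$ | $F(X+Y+a)$ | $P_-$ |
| H3$_{\delta=0}$ | $2\pi\mathrm i\mathbb Z$ | $e^X$ | $-XY$ | $P_-$ |
| H3$_{\delta=1}$ | $2\pi\mathrm i\mathbb Z$ | $e^X$ | $\operatorname{Li}_2(e^{X+Y-a})-a(X+Y)$ | $P_-$ |
| A1 | $0$ | $X$ | $P_+$ | $P_-$ |
| A2 | $2\pi\mathrm i\mathbb Z$ | $e^X$ | $P_+$ | $P_-$ |
| Q1 | $0$ | $X$ | $P_-$ | $P_-$ |
| Q2 | $0$ | $X^2$ | $P_-+P_+$ | $P_-+P_+$ |
| Q3$_{\delta=0}$ | $2\pi\mathrm i\mathbb Z$ | $e^X$ | $P_-$ | $P_-$ |
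| Q3$_{\delta=1}$ | $2\pi\mathrm i\mathbb Z$ | $2\cosh X$ | $P_-+P_+$ | $P_-+P_+$ |
| Q4 | a lattice | $\wp(X)$ | $P_-+P_+$ | $P_-+P_+$ |

Here $\operatorname{Li}_2(e^z)=-F(z)-z^2/4+\pi\mathrm i z+\pi^2/6$ is continued analytically in $z$. Its set of branches is invariant under $z\mapsto z+2\pi\mathrm i$.

Outside the additive cases, parts (ii) and (iii) of Proposition 2.2 follow from
$$e^{\partial_zP}=\frac{s(z+a)}{s(z-a)},\qquad e^{\partial_aP}=s(z+a)s(z-a),\qquad \partial_z^2P=-\frac{s(2a)}{s(z+a)s(z-a)},$$
the last formula being valid when $\Omega$ has rank at most one, together with
$$\partial_X\partial_Y(P_-+P_+)=\frac{s(2a)\,s(2X)\,s(2Y)}{\prod_{\pm,\pm}s(X\pm Y\pm a)}$$
and $\sigma(z+Y)\sigma(z-Y)=\sigma(z)^2\sigma(Y)^2\bigl(\wp(Y)-\wp(z)\bigr)$. See [2] for the elliptic case. The additive cases and the short legs of type H follow by direct differentiation.
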